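# The memory cost of real-time communication without feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite Markov source is sent with zero delay over a discrete memoryless channel without feedback. We ask how much receiver memory is needed to come within ε of the optimal average distortion. Time-invariant machines with O(1/ε) bits always suffice. Our main result is that the exponent 1 is optimal: for every η > 0, there is a fixed system that requires Ω(ε^{−1+η}) bits, even with time-varying rules and an unrestricted encoder. With noiseless feedback, O(log(1/ε)) bits always suffice. We also solve the average-cost optimality equation of the Mahajan–Teneketzis dynamic program, and prove that it is undecidable whether the optimal distortion without feedback is zero.

## 1. Model, prior work and results

A *system* has finite alphabets, with $|\mathcal X|,|\mathcal Y|\ge2$. It consists of an irreducible aperiodic Markov source $(X_t)$ with transition matrix $P$ and stationary law $\pi$, a memoryless channel $W(y|z)$, and a distortion $\rho:\mathcal X\times\hat{\mathcal X}\to[0,1]$.

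A *design with $N$ receiver states* is a sequence of rules
$$Z_t=c_t(X^t),\qquad \hat X_t=g_t(M_{t-1},Y_t),\qquad M_t=l_t(M_{t-1},Y_t)\in\{1,\dots,N\},$$
with $M_0$ fixed. The value $N=\infty$ means $M_t=Y^t$. Put
$$J_T=\mathbb E\sum_{t=1}^T\rho(X_t,\hat X_t),\qquad D_N=\inf_{\text{designs}}\ \limsup_{T\to\infty}J_T/T .$$
With noiseless feedback, $c_t$ may also depend on $Y^{t-1}$, and we write $D_N^{\rm fb}$.

Run two copies of the source independently until they meet, and together afterwards. Let $K<\infty$ be the expected number of times at which they differ, maximized over the initial states.

### Prior work

Mahajan and Teneketzis [1], building on [2], reduced the problem with fixed finite $N$ to a deterministic dynamic program. Their infinite-horizon theorem asserts that stationary designs are ε-optimal for discounted distortion. Their encoder carries a probability vector as its state, and there is no comparison with unrestricted receivers. The journal version [3] also treats average distortion, as I recall under a solvability hypothesis on the optimality equations. Nothing below relies on [3].

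The strongest quantitative results I know concern noiseless channels or noiseless feedback.

- Wood, Linder and Yüksel [4] proved that stationary optimal codes exist and that codes of period O(1/ε) are ε-optimal. Stored directly, these codes use O(1/ε) bits.
- Cregg, Linder and Yüksel [5] proved asymptotic optimality of codes based on quantized beliefs.
- Cregg, Alajaji and Yüksel [6] bounded the loss of sliding-window codes under predictor-stability conditions.

I know of no earlier superpolynomial lower bound, in terms of 1/ε, on the number of states needed for a fixed system. Uncomputability is known for the capacity of channels with memory [7], which is a different problem from Theorem 3 below.

### Results

**Theorem 1 (upper bounds).** The following hold for every system.

(a) For $1\le N\le\infty$, $D_N$ does not depend on the initial law. Every design has $J_T\ge TD_N-K$, and some design has $J_T\le TD_N+2K$ for all $T$ simultaneously. For finite $N$, the dynamic program of [1] has an average-cost optimality equation with a solution bounded by $K$.

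(b) For every $T$, some time-invariant encoder with at most $|\mathcal X|^T$ states and time-invariant receiver with at most $|\mathcal Y|^T$ states achieve average distortion at most $D_\infty+K/T$.

(c) With feedback, time-invariant machines with at most $T(T^2+1)^{|\mathcal X|}$ states achieve at most $D_\infty^{\rm fb}+(K+1)/T$.

**Theorem 2 (main result).** For every $\eta>0$ there are a system with $\{0,1\}$-valued distortion and a constant $c>0$ such that
$$D_\infty=0,\qquad D_N\ge \frac{c}{(\ln 2N)^{1+\eta}}\quad\text{for all finite }N .$$

Thus $D_N-D_\infty=O(1/\log N)$ always holds, and no larger power of $1/\log N$ is valid for all systems. For the system of Theorem 2, distortion ε needs $\exp(\Omega(\varepsilon^{-1+\eta}))$ states without feedback, but only polynomially many with feedback.

**Theorem 3.** For systems with rational data, $D_\infty$ is computable to any prescribed accuracy. Deciding whether $D_\infty=0$ is $\Pi^0_1$-complete, and hence undecidable.

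Theorem 1(a,b) extends the coupling method of [4] to channels without feedback. The main new work is in Theorems 2 and 3. Section 3 embeds a two-player game in a coding problem. Sections 4 and 5 build a game that forces the receiver to maintain a random-access memory. The idea of constraining two players by an offset hidden from them comes from multiplayer games and distributed synthesis [8, 9].

In [1], $\hat{\mathcal X}=\mathcal X$. Our examples can be put in that form by adding a large independent i.i.d. coordinate to the source and mapping the enlarged alphabet onto $\hat{\mathcal X}$. The extra coordinate is only private randomness, so it leaves every $D_N$ unchanged.

## 2. Proof of Theorem 1

Fix $N$. Let $J_T^*(\mu)$ be the least value of $J_T$ when $X_1\sim\mu$. Independent randomness, shared or private, cannot lower this value, because it can be fixed at its best outcome.

**Lemma 4.** For all $T$ and $\mu$,
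$$\min_xJ_T^*(P(x,\cdot))\le TD_N\le J_T^*(\pi),\qquad |J_T^*(\mu)-TD_N|\le K. \tag{1}$$
The same holds with feedback.

*Proof.* Conditionally on $(X^i,Y^i)$, the next $T$ steps of a design form an $N$-state design with initial law $P(X_i,\cdot)$. Summing over blocks gives the first inequality.

For the second, repeat an optimal $T$-step design for $\pi$, ignoring the old memory at the start of each block. The source law at the start of a block converges to $\pi$.

Finally, an encoder observing a source with initial law $\mu$ can causally simulate a coupled copy with initial law $\mu'$. It feeds this copy to an optimal design for $\mu'$. Hence $J_T^*(\mu)\le J_T^*(\mu')+K$ for all $\mu,\mu'$. Together with the first two inequalities, this gives the last. Each step remains valid with feedback. ∎

**Part (a).** By (1), $D_N=\lim_T J_T^*(\pi)/T$ for every initial law, and $J_T\ge TD_N-K$.

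An optimal design for a horizon $n>T$ spends at least $(n-T)D_N-K$ after time $T$. It therefore has $J_T\le TD_N+2K$. There are finitely many rules at each time, so a diagonal limit as $n\to\infty$ gives one design that works for all $T$.

Now let $N$ be finite, and let $\nu_{t-1}$ be the encoder's conditional law of $M_{t-1}$. By [1, Theorems 1–4], the finite-horizon optimum is attained by encoders $Z_t=c_t(X_t,\nu_{t-1})$. Moreover, under the rules $\gamma_t=(c_t,g_t,l_t)$, the law $\xi_t$ of $(X_t,\nu_{t-1})$ evolves deterministically as $\xi_{t+1}=\Psi(\xi_t,\gamma_t)$, with expected distortion $\bar\rho(\xi_t,\gamma_t)$.

We work with finitely supported $\xi$. This class is preserved by $\Psi$ and contains all reachable states. At such a state there are effectively finitely many actions. Define
$$H_0=0,\qquad H_{T+1}(\xi)=\min_\gamma\,[\bar\rho(\xi,\gamma)+H_T(\Psi(\xi,\gamma))].$$
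Conditioning on $(X_1,\nu_0,M_0)$ and using (1) gives $H_T(\xi)\ge TD_N-K$. Ignoring $\nu_0$ and $M_0$ in the first step gives $H_T(\xi)\le J_T^*(\mu)\le TD_N+K$, where $\mu$ is the source marginal of $\xi$.

So $h=\liminf_T(H_T-TD_N)$ satisfies $|h|\le K$. A lower limit commutes with a finite minimum, which yields the optimality equation
$$D_N+h(\xi)=\min_\gamma\,[\bar\rho(\xi,\gamma)+h(\Psi(\xi,\gamma))].$$
By telescoping, choosing a minimizer as a fixed function of $\xi$ gives $J_T\le TD_N+2K$.

**Part (b).** Repeat an optimal $T$-step design for $\pi$ and $N=\infty$. Each terminal stores the word it has seen in the current block. The length of this word serves as the clock, so both machines are time-invariant. Now apply (1).

**Part (c).** Fix an optimal unrestricted $T$-step decoder $g$ for $\pi$ in the feedback problem. For output words $u$, put $\alpha_u=0$ if $|u|=T$, and otherwise
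$$\alpha_u(x)=\min_z\sum_yW(y|z)\Big[\rho(x,g(uy))+\sum_{x'}P(x,x')\alpha_{uy}(x')\Big].$$
This is the encoder's dynamic program against $g$. Hence $\sum_x\pi(x)\alpha_\varnothing(x)=J_T^*(\pi)$ and $0\le\alpha_u\le T$.

For each length $j<T$, group the words by the vector $\lfloor T\alpha_u\rfloor$ and choose one representative per group. These representatives are the states, and there are at most $T(T^2+1)^{|\mathcal X|}$ of them.

In state $u$, the encoder sends a minimizing $z$. On receiving $y$, the receiver outputs $g(uy)$. Both terminals then move to the representative of $uy$, or to $\varnothing$ if $|uy|=T$. Each replacement changes $\alpha$ by at most $1/T$ in every coordinate. By backward induction, the remaining block cost from $(u,x)$ is at most $\alpha_u(x)+(T-|u|)/T$. The average distortion is thus at most $(J_T^*(\pi)+1)/T$, and (1) finishes the proof. ∎

## 3. Embedding a game in a communication problem

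A *labelling game* has the following finite data.

- An irreducible aperiodic Markov chain $(S_t)$, some of whose states are called *free*.
- An observation set $\mathcal O=\mathcal W\times\mathcal V$ with $|\mathcal V|\ge3$, and two distinct observations $o_0(s),o_1(s)$ for each state $s$.
- A label set $\Lambda$ with a distinguished element $\lambda_0$.
- Relations $R(s^-,s)\subseteq\Lambda^2$, equal to $\Lambda^2$ if either state is free.

We require a covering condition.

**(C)** For every state $s^-$, every $w\in\mathcal W$ and all $v\ne v'$ in $\mathcal V$, some successor $s$ of $s^-$ has $\{o_0(s),o_1(s)\}=\{(w,v),(w,v')\}$.

Play starts from a known state $S_0$. Let $\delta_1,\delta_2,\dots$ be fair bits, independent of each other and of the chain. Alice sees $S^t$ and names two labels $U_t^0,U_t^1$. Bob sees $O_t=o_{\delta_t}(S_t)$ and names a label $B_t$. He has $N$ memory states and may use time-varying rules. The play *fails at time $t$* if either of the following holds:

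- **(F1)** $S_t$ is not free and $B_t\ne U_t^{\delta_t}$.
- **(F2)** $t\ge2$, $\delta_{t-1}=\delta_t=0$ and $(B_{t-1},B_t)\notin R(S_{t-1},S_t)$.

Let $f(N,T)$ be the least probability of a failure by time $T$, over all strategies and all $S_0$. Shared independent randomness does not lower it.

**Proposition 5.** From a labelling game one can effectively construct a system and a constant $\kappa>0$ such that:

(i) if some strategy with unlimited memory never fails from some $S_0$, then $D_\infty=0$;

(ii) $D_N\ge \kappa f(N,T)/(3T)$ for all $N\le\infty$ and all $T$.

### Construction and proof of (i)

A *table* is an array $A\in\{0,1\}^{\mathcal O\times\Lambda}$. Let $(A_t)$ be i.i.d. uniform tables, independent of $(S_t)$. The source is
$$X_t=(S_{t-1},A_{t-1},S_t,A_t).$$
It is irreducible and aperiodic on the tuples in which $S_t$ is a successor of $S_{t-1}$. Let $\kappa$ be half its smallest positive transition probability.

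The channel output alphabet is $\mathcal Y=\mathcal O\times\{0,1\}$. An input is any two-element subset of $\mathcal Y$, and the output is a uniformly random element of that subset.

A *ticket* is a triple $(o,\lambda,\beta)\in\mathcal O\times\Lambda\times\{0,1\}$. In state $s$ it *tests* the table entry $(o,\lambda)$, or the entry $(o,\lambda_0)$ if $s$ is free. It is *valid for $(s,A)$* if $o\in\{o_0(s),o_1(s)\}$ and the tested entry of $A$ equals $\beta$.

A reconstruction is a pair of tickets $(\theta^-,\theta)$. Its distortion against $(s^-,A^-,s,A)$ is 0 if both conditions below hold, and 1 otherwise.

1. $\theta^-$ is valid for $(s^-,A^-)$, and $\theta$ is valid for $(s,A)$.
2. If their observations are $o_0(s^-)$ and $o_0(s)$, then their pair of labels lies in $R(s^-,s)$.

Given a strategy that never fails, take $U_t^0=U_t^1=\lambda_0$ in free states. The encoder sends
$$\big\{\big(o_d(S_t),\,A_t[o_d(S_t),U_t^d]\big):d=0,1\big\}.$$
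On receiving $(O_t,\beta)$, the receiver forms the ticket $(O_t,B_t,\beta)$ and outputs its last two tickets. The distortion is zero for $t\ge2$. This proves (i).

### Error-free steps are rigid

Fix $s^-$. Let $e(s,A)$ be a channel input for each successor $s$ and table $A$. Let $\theta(y)$ be a ticket for each output $y$. Call $(e,\theta)$ *perfect* if $\theta(y)$ is valid for $(s,A)$ whenever $y\in e(s,A)$. Let $F_o$ be the set of outputs whose ticket has observation $o$.

**Lemma 6.** If $(e,\theta)$ is perfect, then $|F_o|=2$ for all $o$. For each successor $s$ and each $d\in\{0,1\}$, the two tickets from $F_{o_d(s)}$ test the same entry and carry opposite bits. The input $e(s,A)$ is exactly the set of outputs with valid tickets.

*Proof.* Fix $s$. Let $n_d(A)$ count the outputs in $F_{o_d(s)}$ with valid tickets. Its mean over $A$ is $|F_{o_d(s)}|/2$, and perfection gives $n_0(A)+n_1(A)\ge2$ for every $A$. By (C),
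$$|F_{(w,v)}|+|F_{(w,v')}|\ge4\qquad\text{for all $w$ and all } v\ne v'.$$
The average of $|F_o|$ over $\mathcal O$ is 2, so all these inequalities are equalities. Since $|\mathcal V|\ge3$, every $|F_o|$ equals 2.

Now $n_0$ and $n_1$ each have mean 1 and depend on different rows of $A$. Therefore $\min n_0+\min n_1\ge2$, which forces $n_0\equiv n_1\equiv1$. The remaining assertions follow. ∎

### Proof of (ii)

Fix $X_0$ and a $T$-step design. Write $\rho_t=\rho(X_t,\hat X_t)$. By (1), it suffices to prove $f(N,T)\le3J_T/\kappa$.

The history $X^{t-1}$ determines the map $e_t:(S_t,A_t)\mapsto Z_t$. The memory $M_{t-1}$ determines the map $\theta_t$ that sends $y$ to the second ticket of $g_t(M_{t-1},y)$. Let $\zeta$ be the first time at which $(e_t,\theta_t)$ is not perfect, with $\zeta=\infty$ if there is none. The event $\zeta=t$ is determined before step $t$, and an imperfect step has conditional expected distortion at least $\kappa$. Hence
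$$\Pr(\zeta=t)\le\mathbb E\rho_t/\kappa. \tag{2}$$

**A game strategy.** Give the players shared independent fair bits $\omega_t(o)$ and independent uniform tables $A_t'$. They simulate the design as follows.

Alice computes $e_t$ from her simulated source history. If $e_t(S_t,\cdot)$ depends on exactly one entry in each of the rows $o_0(S_t)$ and $o_1(S_t)$, she names the columns of these entries as $U_t^0,U_t^1$. Otherwise she names $\lambda_0$ twice. She obtains $A_t$ from $A_t'$ by overwriting entry $(o_d(S_t),U_t^d)$ with $\omega_t(o_d(S_t))$, for $d=0,1$.

Bob computes $\theta_t$ from his memory. He takes $Y_t$ to be the first output whose ticket has observation $O_t$ and bit $\omega_t(O_t)$, or a default output if there is none. He names the label of $\theta_t(Y_t)$ and updates his memory by $l_t$. Once the shared randomness is fixed, he uses $N$ states.

Given the simulated past and $S_t$, the table $A_t$ is uniform. If step $t$ is perfect, Lemma 6 shows that $\delta_t$ selects $Y_t$ uniformly from $e_t(S_t,A_t)$, and that (F1) does not occur. By induction, the simulated and real processes, stopped just before step $\zeta$, have the same law.

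Let $G_t$ be the event that $t<\zeta$ and (F2) occurs at $t$. Before $\zeta$, the values $O_t,B_t,\delta_t$ can be read from $S_t$ and $\theta_t(Y_t)$. So $G_t$ is an event of the stopped process, and we may estimate it in the real system.

**Bounding $\Pr(G_t)$.** Condition on a value of $\mathcal H=(X^{t-2},S_{t-1},Y^{t-1})$ for which $G_t$ has positive probability. Then step $t-1$ is perfect and $S_{t-1}$ is not free. By Lemma 6, $Y_{t-1}$ reveals only the entry $(O_{t-1},B_{t-1})$ of $A_{t-1}$. All other entries remain uniform given $\mathcal H$.

Choose a value $(s,y)$ of $(S_t,Y_t)$ that occurs on $G_t$. The pair $(\theta^-,\theta)=g_t(M_{t-1},y)$ is then fixed. There are two cases.

- If $\theta^-$ tests the entry $(O_{t-1},B_{t-1})$, the pair violates condition 2 when $S_t=s$.
- Otherwise, $\theta^-$ is invalid with conditional probability at least $1/2$.

So, with probability at least $1/2$ over $A_{t-1}$, the outcome $(S_t,Y_t)=(s,y)$ forces distortion 1. Fix such an $A_{t-1}$. If step $t$ is imperfect, its expected distortion is at least $\kappa$. If it is perfect, then $\theta$ is valid for $(s,A)$ for some table $A$, so $y\in e_t(s,A)$ by Lemma 6. The outcome $(s,y)$ then has probability at least $\kappa$.

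Thus $\mathbb E[\rho_t\mid\mathcal H]\ge\kappa/2$ whenever $\Pr(G_t\mid\mathcal H)>0$. Consequently
$$\Pr(G_t)\le2\,\mathbb E\rho_t/\kappa. \tag{3}$$
A failure by time $T$ implies $\zeta\le T$ or one of the events $G_t$. Summing (2) and (3) proves (ii). ∎

## 4. A reader with uncertain timing

Both of our games use the following chain. Fix $q\ge1$. For a word $p$ over $[q]=\{1,\dots,q\}$, define its *view*
$$\varphi(p)=\big(|p|\bmod3,\ \text{the last }\min(2,|p|)\text{ letters of }p\big).$$
Let $\mathcal V$ consist of all views and a blank $*$.

A *reader* has a position $p_t$, which is a word or the symbol $\bot$. It follows i.i.d. commands $r_t$.

| Command | Probability | Effect |
|---|---|---|
| a letter | $1/(4q)$ each | append the letter; $\bot$ stays $\bot$ |
| pause $\circ$ | $1/4$ | none |
| reset $\#$ | $1/4$ | $p_t=\varnothing$ |
| $\mathrm{jam}(v,v')$, with $v\ne v'$ in $\mathcal V$ | $1/4$ in total, uniformly | $p_t=\bot$ |

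With the convention $\varphi(\bot)=\varphi(\varnothing)$, the pair displayed at time $t$ is
$$(v_0,v_1)=\begin{cases}(v,v')&\text{if } r_t=\mathrm{jam}(v,v'),\\ (\varphi(p_t),\varphi(p_{t-1}))&\text{if $r_t$ is a letter and }p_t\ne\bot,\\ (\varphi(p_t),*)&\text{otherwise.}\end{cases}$$
Its two entries are always distinct.

Independently, draw i.i.d. *public symbols* $w_t\in\mathcal W$ with full support. Put $o_d(S_t)=(w_t,v_d)$. The state $S_t$ records $r_t$, $w_t$, $(v_0,v_1)$ and whether $p_t=\bot$. Section 5 adds one three-valued flag. A state is free exactly when $p_t=\bot$.

The state $S_t$ is a function of $(S_{t-1},r_t,w_t)$, and after a reset it depends only on $w_t$. We keep only the states reachable from a reset state. This finite chain is irreducible and aperiodic, and the jams give condition (C).

When $p_t\neq\bot$ and Bob does not see $*$, call $p_{t-\delta_t}$ the *displayed word*.

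**Lemma 7.** Starting from a reset state, Bob can compute every displayed word if he has unlimited memory.

*Proof.* Bob keeps a word. On $*$ he does nothing. On a view with fewer than two letters, he replaces his word by those letters. On any other view, he appends its last 0, 1 or 2 letters, choosing the number that gives the indicated length modulo 3.

We claim inductively that he computes each displayed word, and that his word is $p_t$ or $p_t$ without its last letter whenever $p_t$ is a nonempty word. Displayed words of length at most 1 are read directly. If the displayed word is longer, then $p_{t-1}$ is a nonempty word. The displayed word therefore extends Bob's word by at most two letters, and his update is correct. A letter command displays $p_t$ or $p_{t-1}$, and a pause leaves the position unchanged, so the invariant persists. ∎

Now fix a deterministic strategy, $S_0$, the public symbols, the commands and the coins $\delta_i$. For a nonempty word $a$, let $L_j(a)$ be the label $U^0$ that Alice would name at the end of the command sequence
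$$r_1\cdots r_j\,\#\,a .$$
Think of this as the answer to a query for address $a$ issued after time $j$. The next lemma links queries issued at consecutive times.

**Lemma 8.** Let $j\ge1$, $|a|=k$ and $t=j+k+1$. There are five ways to replace the commands and coins at times $j,\dots,t$ with the following property. If none of the five resulting plays fails during $[j,t]$, then
$$(L_{j-1}(a),L_j(a))\in R(S_{t-1},S_t),$$
where the states are evaluated along $r_1\cdots r_{j-1}\,\#\,a\,\circ$. Each replacement consists of $a$, in a fixed position, and two other commands.

*Proof.* Let $v$ be the first entry displayed at time $j$ under $r_j$. Choose $\hat r=\mathrm{jam}(v,v')$ with $*\in\{v,v'\}$. The five replacements are:

| Play | Commands | Coins |
|---|---|---|
| 1 | $r_j\,\#\,a$ | all 0 |
| 2 | $\hat r\,\#\,a$ | all 0 |
| 3 | $\hat r\,\#\,a$ | the coin showing $*$, then all 0 |
| 4 | $\#\,a\,\circ$ | $1,\dots,1,0$ |
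| 5 | $\#\,a\,\circ$ | all 0 |

Bob's observations agree in plays 1 and 2. They also agree in plays 3 and 4, where his views are
$$*,\ \varphi(\varnothing),\ \varphi(a_1),\ \varphi(a_1a_2),\ \dots,\ \varphi(a).$$
Alice's observations agree in plays 2 and 3, and in plays 4 and 5.

All five plays end in a non-free state with $\delta_t=0$. Since (F1) does not occur, $B_t=U_t^0$ in each play. By the agreements above, this label is the same in all five, and play 1 shows that it is $L_j(a)$. In play 5 we also have $B_{t-1}=L_{j-1}(a)$. The absence of (F2) in play 5 gives the conclusion. ∎

## 5. Proof of Theorem 2

### The game

Take $q\ge2$ with $5/\log_2q\le\eta$, and let $\Lambda=\{0,1\}$ and $\lambda_0=0$. A public symbol is either a letter, with probability $1/(2q)$ each, or "write $b$" for $b\in\{0,1\}$, with probability $1/4$ each.

Let $m_t$ be the word of public letters since the last write, with $m_0=\varnothing$. "Write $b$" at time $t$ stores $b$ at address $m_{t-1}$ and sets $m_t=\varnothing$. Let $C_t(a)$ be the last bit stored at $a$ by time $t$, or 0 if there is none. The finite state does not contain $m_t$ or $C_t$.

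The state does contain a flag $\sigma_t\in\{\mathrm{eq},\mathrm{neq},\mathrm{off}\}$, updated as follows.

- After a reader reset, it is eq if $w_t$ is a write, and neq otherwise.
- After a pause or a jam, it is off.
- After a reader letter, it is unchanged, except that eq becomes neq if $w_t\ne r_t$.

By induction, if the reader has received only letters since its last reset, then $\sigma_t\neq\mathrm{off}$, and $\sigma_t=\mathrm{eq}$ exactly when $p_t=m_t$.

The relation $R$ imposes a constraint only if $r_t=\circ$ and $\sigma_{t-1}\ne\mathrm{off}$. In that case it requires
$$B_t=\begin{cases}b&\text{if $\sigma_{t-1}=\mathrm{eq}$ and $w_t$ is "write $b$"},\\ B_{t-1}&\text{otherwise.}\end{cases} \tag{4}$$

Start from a reset state whose public symbol is a write. At time $t$, label a displayed word $p$ by $C_t(p)$, and label $*$ by 0. Alice can do this for both values of the coin, and Bob can do it by Lemma 7. This strategy never fails, so the system of Proposition 5 has $D_\infty=0$.

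### Few failures imply correct answers

Given a finite $N$, let $k\ge2$ be the least integer with $q^k\ge16\ln 2N$. Put
$$n=12(k+2)(2q)^k,\qquad T=n+k+1 .$$
Take a strategy and an initial state attaining $f=f(N,T)$. Let $\varepsilon_i$ be the probability that the first failure occurs at time $i$, so that $\sum_{i\le T}\varepsilon_i=f$.

Sample a real play and an independent uniform address $a\in[q]^k$. For each $j\le n$, form the five plays of Lemma 8. Also form a *final play*, which follows the real play through time $n$ and continues with $\#a$ and zero coins. All these plays use the real public symbols. Let $\mathrm{ans}(a)$ be Bob's label at time $T$ in the final play.

Call the sample *bad* if the real play or any auxiliary play fails. We bound the probability of this by a change of measure.

Let $p_{\min}$ be the least command probability, and put $\Gamma=4/p_{\min}^2$. Fix $j$ and one of the five plays. Condition on all public symbols, and on the commands and coins before $j$. The replacement determines $a$, so it takes each value with probability at most $q^{-k}$. The real continuation takes that same value with probability at least
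$$p_{\min}^2(4q)^{-k}2^{-(k+2)} .$$
The likelihood ratio is therefore at most $\Gamma8^k$. It is essential that the base 8 does not depend on $q$.

It follows that this auxiliary play has its first failure in $[j,j+k+1]$ with probability at most
$$\Gamma8^k\sum_{i=j}^{j+k+1}\varepsilon_i .$$
In the same way, the final play has its first failure after time $n$ with probability at most $\Gamma8^kf$. Any earlier failure of an auxiliary play is also a failure of the real play. Summing over $j$ and the five plays gives
$$\Pr(\text{bad})\le f+\big(5(k+2)+1\big)\Gamma8^kf\le7(k+2)\Gamma8^kf. \tag{5}$$

Suppose the sample is not bad. By Lemma 8 and (4), for $1\le j\le n$,
$$L_j(a)=\begin{cases}b&\text{if $b$ is stored at $a$ at time } j+k+1,\\ L_{j-1}(a)&\text{if nothing is stored at $a$ at that time.}\end{cases}$$
Also $\mathrm{ans}(a)=L_n(a)$. Let $I\subseteq[q]^k$ be the set of addresses whose last write up to time $T$ exists and lies in $[k+2,n]$. We have shown that
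$$\text{not bad and } a\in I\quad\Longrightarrow\quad \mathrm{ans}(a)=C_T(a). \tag{6}$$

### A small memory gives wrong answers

This step is the standard counting argument for the index problem.

Fix an address $a$, and split $[1,n]$ into blocks of length $k+2$. Each block independently reads "write, $a$, write" with probability $\frac14(2q)^{-k}$. So the probability of no write to $a$ in $[k+2,n]$ is at most $e^{-3}$. The probability of a write to $a$ in $(n,T]$ is at most $(k+1)(2q)^{-k}\le3/16$. Hence $\Pr(a\notin I)<1/4$, and Markov's inequality gives
$$\Pr(|I|\ge q^k/2)\ge1/2 .$$

Condition on all commands, coins and public symbols, except for the bits written at times at most $n$. This determines $I$, and the bits $(C_T(a))_{a\in I}$ remain independent and fair. The vector $(\mathrm{ans}(a))_{a\in[q]^k}$ depends only on Bob's memory at time $n$ and on $w_{n+1},\dots,w_T$. It therefore takes at most $N$ values.

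By Hoeffding's inequality, a fixed vector differs from $C_T$ on fewer than $|I|/4$ addresses of $I$ with probability at most $e^{-|I|/8}$. If $|I|\ge q^k/2$, the union bound over the $N$ vectors is at most $Ne^{-q^k/16}\le1/2$. Thus, with probability at least $1/4$, Bob is wrong on at least $q^k/8$ addresses of $I$. By (6),
$$\Pr(\text{bad})\ge1/32. \tag{7}$$

### Conclusion

Inequalities (5) and (7) give $f\ge[224\,\Gamma(k+2)8^k]^{-1}$. We have $T\le13(k+2)(2q)^k$ and $(k+2)^2\le4\cdot2^k$. Proposition 5(ii) now gives
$$D_N\ge c_1(32q)^{-k}=c_1\,(q^k)^{-1-5/\log_2q}\ge c_1\,(q^k)^{-1-\eta},$$
where $c_1>0$ depends only on $q$. By the choice of $k$, $q^k\le16q^2\ln2N$. The system itself depends only on $q$, so Theorem 2 follows. ∎

## 6. Proof of Theorem 3

For rational data, $K$ is computable by linear algebra and $J_T^*(\pi)$ by enumeration. By (1), $J_T^*(\pi)/T$ approximates $D_\infty$ within $K/T$. Also by (1), $D_\infty>0$ exactly when $\min_xJ_T^*(P(x,\cdot))>0$ for some $T$. So the condition $D_\infty=0$ is in $\Pi_1^0$.

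For hardness we use Berger's theorem [10]: from a Turing machine one can compute a finite set of Wang tiles that tiles $\mathbb Z^2$ if and only if the machine does not halt.

Use the chain of Section 4 with $q=1$ and $|\mathcal W|=1$, and let $\Lambda$ be the tile set. Between non-free states, impose two constraints.

- After a pause, $B_t$ must fit to the right of $B_{t-1}$.
- After a letter, $B_t$ must fit above $B_{t-1}$.

Apply Proposition 5 to this game. The resulting system has rational data.

Suppose $\tau$ is a tiling of the plane. At time $t$, label a displayed word of length $k$ by $\tau(t-k,k)$, and label $*$ by $\lambda_0$. By Lemma 7 this is a strategy, and it never fails. So $D_\infty=0$.

Conversely, suppose $D_\infty=0$. Then $f(\infty,T)=0$ for every $T$. Every finite sequence of commands and coins has positive probability, so for each $T$ some strategy fails on no play of length $T$. Take $r_i=\#$ for all $i$, and set
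$$\tau(j,k)=L_j(1^k)\qquad(j\ge0,\ k\ge1,\ j+k+1\le T).$$
Lemma 8 gives the horizontal matching conditions. The play $\#^{j+1}1^{k+1}$ with zero coins gives the vertical ones. So the tiles cover arbitrarily large squares, and by compactness they tile the plane. ∎

## 7. Scope

Theorem 2 determines the best exponent valid for all systems. Its alphabets grow as $\eta\to0$, its distortion function is specially constructed, and its channel has zero transition probabilities. I do not settle whether a single system can require $\varepsilon^{-1+o(1)}$ bits, or whether the lower bound persists for strictly positive channels.
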